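\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\stc}{\operatorname{stc}}
\newcommand{\STC}{\textsf{STC}}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{The Edge-Connectivity Threshold for Hardness\\ of Spanning Tree Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Problem $K$-\STC{} asks whether a graph has a spanning tree all of whose fundamental cuts have at most $K$ edges. Luu and Chrobak proved that it is $\NP$-complete for every $K\ge5$. Atalig et al.\ later showed that it is solvable in polynomial time on $K$-edge-connected graphs. We determine, for every $K\ge5$, exactly how much edge connectivity the hardness result tolerates. Let $\tau(K)=\lfloor K/2\rfloor+\lfloor (K-2)/3\rfloor$, except that $\tau(7)=5$. On $\lambda$-edge-connected graphs, $K$-\STC{} is $\NP$-complete if $\lambda\le\tau(K)$, and it is solvable in polynomial time if $\lambda>\tau(K)$. The algorithm remains polynomial when $K$ is part of the input. Consequently, deciding whether the optimum congestion is at most $\alpha$ times the edge connectivity is polynomial for $\alpha\le 6/5$ and $\NP$-complete for $\alpha>6/5$.

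Our reduction also shows that $5$-\STC{} is $\NP$-complete for apex graphs of radius $2$. Hardness was previously known for $K\ge6$ in graphs of radius $2$, and for $K\ge8$ in apex graphs.
\end{abstract}

%=====================================================================
\section{Introduction}

Let $T$ be a spanning tree of a connected graph $G$. Deleting an edge $e$ of $T$ divides the vertices into two parts, and the \emph{congestion} of $e$ is the number of edges of $G$ between these parts. The \emph{spanning tree congestion problem}, \STC{}, formalized by Ostrovskii~\cite{Ost}, asks for a spanning tree whose largest edge congestion is as small as possible. The optimum value is denoted $\stc(G)$. For a fixed integer $K$, the problem of deciding whether $\stc(G)\le K$ is denoted $K$-\STC{}.

Otachi, Bodlaender and van Leeuwen~\cite{OBL} solved $K$-\STC{} in linear time for $K\le3$ and proved it $\NP$-complete for $K\ge10$. Bodlaender et al.~\cite{BFGOL} extended the hardness to $K\ge8$, even for apex graphs (graphs that become planar after deleting one vertex). The main theorem of Luu and Chrobak~\cite{LC} states that $K$-\STC{} is $\NP$-complete for all $K\ge5$. They also proved hardness for graphs of radius $2$ when $K\ge6$.

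The edge connectivity $\lambda(G)$ is a lower bound on $\stc(G)$. Recently, Atalig et al.~\cite{ACDKLSZ} used the cactus representation of minimum cuts to test in near-linear time whether this bound is attained. Thus $K$-\STC{} is easy on $K$-edge-connected graphs, and its hardness depends on the presence of cuts with fewer than $K$ edges. This raises the question of how small these cuts have to be.

\myparagraph{Our contributions}
We answer this question for all $K\ge5$. Define
\[
\tau(K)=\Big\lfloor \frac K2\Big\rfloor+\Big\lfloor \frac{K-2}3\Big\rfloor \quad\text{for } K\neq7,
\qquad\text{and}\qquad \tau(7)=5 .
\]
We have $(5K-11)/6\le\tau(K)\le(5K-4)/6$, and the first values are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$K$       &5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
$\tau(K)$ &3&4&5&6&6&7 &8 &9 &9 &11&11&12\\ \hline
\end{tabular}
\end{center}
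Our first result, proved in Section~\ref{sec:hard}, strengthens the theorem of Luu and Chrobak.

\begin{theorem}\label{thm:hard}
For every fixed $K\ge5$, $K$-\STC{} is $\NP$-complete for simple $\tau(K)$-edge-connected graphs, even if at most one vertex has degree greater than $K^2$.
\end{theorem}

Unless $\mathbb{P}=\NP$, the connectivity in Theorem~\ref{thm:hard} cannot be increased for any value of $K$. This follows from the algorithm in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given an integer $K\ge5$ and a multigraph $G$ with $\lambda(G)>\tau(K)$, finds a spanning tree of congestion at most $K$ or reports that none exists. The degree of the polynomial does not depend on $K$.
\end{theorem}

For example, for $K\ge5$ the problem is always polynomial on $(K-1)$-edge-connected graphs. On $(K-2)$-edge-connected graphs it is $\NP$-complete for $5\le K\le8$ and polynomial for $K\ge9$. Our polynomial has a high degree, so when $\lambda(G)=K$ the algorithm of~\cite{ACDKLSZ} is much faster. We do not treat $K=4$ in this paper.

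In terms of the ratio between congestion and connectivity, the threshold is exactly $6/5$.

\begin{corollary}\label{cor:ratio}
Fix a rational $\alpha\ge1$. Deciding whether a connected graph $G$ satisfies $\stc(G)\le\alpha\lambda(G)$ is solvable in polynomial time if $\alpha\le6/5$, and is $\NP$-complete if $\alpha>6/5$.
\end{corollary}

\begin{proof}
Let $\alpha\le6/5$ and $K=\lfloor\alpha\lambda(G)\rfloor$. If $K\le4$, then $K=\lambda(G)$ and we use~\cite{ACDKLSZ}. Otherwise $\tau(K)<5K/6\le\lambda(G)$, and Theorem~\ref{thm:alg} applies.

For $\alpha>6/5$, fix $\lambda\ge5$ so large that $K=\lfloor\alpha\lambda\rfloor$ satisfies $\tau(K)\ge\lambda$. Take a graph from Theorem~\ref{thm:hard} and identify one of its vertices with a vertex of a new clique on $\lambda+1$ vertices. The edge connectivity becomes exactly $\lambda$. The clique has a spanning star of congestion $\lambda\le K$, so the answer to $K$-\STC{} is unchanged.
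\end{proof}

The complexity of $5$-\STC{} for graphs of radius $2$ was left open in~\cite{LC} and is listed as open in~\cite{ACDKLSZ}. In Section~\ref{sec:radius} we show that our reduction settles this case too.

\begin{theorem}\label{thm:radius}
$5$-\STC{} is $\NP$-complete for simple $3$-edge-connected apex graphs of radius $2$ with only one vertex of degree greater than $5$.
\end{theorem}

\myparagraph{Other related work}
The constant $6/5$ is familiar from the theory of near-minimum cuts. Bencz\'ur~\cite{Ben} and Bencz\'ur and Goemans~\cite{BG} showed that the cuts of size less than $\frac65\lambda(G)$ can be represented by diagonals of a polygon. The obstructions to such a representation are configurations called $3$-cycles and combs, and both notions guide our proofs. Theorem~\ref{thm:alg} reaches slightly beyond the ratio $6/5$, for instance to $K=10$ and $\lambda(G)=8$, so our algorithm has to cope with combs. It does not use the polygon representation.

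When $K$ is part of the input, \STC{} is $\NP$-hard for graphs of maximum degree $3$~\cite{ACDKLSZ}, which improves the degree bound $8$ of Lampis et al.~\cite{Lam}. It is also $\NP$-hard for proper interval graphs~\cite{Ota}. Sublinear approximation ratios were obtained very recently in~\cite{ACKT,HH}, and~\cite{ACKT} also proves that ratio $2-\varepsilon$ is $\NP$-hard to achieve.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}

\myparagraph{Basic graph terminology}
Multigraphs may have parallel edges but no loops. Let $V$ be the vertex set of the multigraph under discussion. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges between $X$ and $Y$. The set of edges leaving $X$ is denoted $\partial X$, and $d(X)=|\partial X|$. We write $d(v)$ for the degree of a vertex $v$. We use the identity $d(X\cup Y)=d(X)+d(Y)-2e(X,Y)$ for disjoint sets, and the submodular inequality $d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y)$ for arbitrary sets. A vertex set \emph{contains} an edge if it contains both of its ends.

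Given $K$, we call a nonempty proper subset $X$ of $V$ \emph{light} if $d(X)\le K$. In a rooted tree, the \emph{descendant set} of $v$ consists of $v$ and all vertices below it. A rooted spanning tree has congestion at most $K$ if and only if the descendant set of every non-root vertex is light.

\myparagraph{Forbidden edges}
In the reduction we use multigraphs in which each edge is declared \emph{allowed} or \emph{forbidden}. All edges count towards congestion. A spanning tree is \emph{valid} if it uses only allowed edges and has congestion at most $K$. Forbidden edges play the role of the edges of double weight $1\!:\!(K-1)$ in~\cite{LC}. The realization given there creates vertices of degree $2$, so we need a different one.

\begin{lemma}\label{lem:forbidden}
Let $3\le\lambda<K$, and let $H$ be a $\lambda$-edge-connected multigraph in which no two allowed edges are parallel. Construct $G$ as follows. For each forbidden edge $f=(u,v)$, with its ends named in either order, delete $f$, add $K-1$ new vertices that together with $v$ form a clique $Q_f$, and join $u$ to one new vertex $z_f\in Q_f$. Then $G$ is simple and $\lambda$-edge-connected, and $\stc(G)\le K$ if and only if $H$ has a valid spanning tree.
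\end{lemma}

\begin{proof}
Clearly $G$ is simple. It contains a subdivision of $H$, in which $f$ is represented by the path $u,z_f,v$. A cut that separates two vertices of some $Q_f$ has at least $K-1\ge\lambda$ edges. Every other cut separates two vertices of $H$, so it also has at least $\lambda$ edges.

$(\Leftarrow)$ Extend a valid tree of $H$ by attaching the new vertices of each $Q_f$ to $v$ as leaves. These leaves have degree at most $K$ in $G$, and the congestion of the old edges does not change.

$(\Rightarrow)$ Let $T$ be a spanning tree of $G$ with congestion at most $K$. Suppose that, for some forbidden edge $f=(u,v)$, the $u$-to-$v$ path in $T$ starts with $(u,z_f)$. The cut defined by the next edge of this path separates $u$ and $z_f$ from $v$. It has at least $K-1$ edges inside $Q_f$ and at least $\lambda-1\ge2$ edges in the subdivision of $H-f$, which is a contradiction.

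Hence no path of $T$ between two vertices of $H$ visits a new vertex. So $T$ induces a spanning tree $T'$ of $H$ that consists of allowed edges. Since $G$ contains a subdivision of $H$, each edge of $T'$ has congestion in $H$ no larger than its congestion in $G$.
\end{proof}

%=====================================================================
\section{$\NP$-completeness proof of $K$-\STC{} for $\tau(K)$-edge-connected graphs}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Membership in $\NP$ is clear. As in~\cite{LC}, we reduce from (2P1N)-SAT and use variable and clause gadgets attached to a common root. An instance of (2P1N)-SAT is a CNF formula $\phi$ with two or three literals per clause, in which each variable has two positive occurrences and one negative occurrence. This problem is $\NP$-complete even if the variable--clause incidence graph is planar~\cite{DJPSY}.

Throughout this section,
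\[
\lambda=\tau(K),\qquad h=\lfloor K/2\rfloor,\qquad g=\lceil K/2\rceil,\qquad w=\lambda-h,\qquad \mu=w+g .
\]
Thus $\mu\in\{\lambda,\lambda+1\}$ and $\lambda+\mu-2w=K$. For $K=7$ we have $w=2$, and for all other $K$ we have $3w+2\le K\le3w+4$. It follows that
\begin{equation}\label{eq:params}
h\ge w+1,\qquad g\ge w+2,\qquad\text{and}\qquad h\ge w+2\ \text{ if } K\notin\{5,7\}.
\end{equation}
In particular, $3\le\lambda\le\mu=K-(h-w)<K$.

We will construct a $\lambda$-edge-connected multigraph $H$ with a \emph{root} $r$, in which all other vertices have degree at most $K$, such that
\begin{description}
\item[$(\ast)$] $\phi$ is satisfiable if and only if $H$ has a valid spanning tree.
\end{description}
Theorem~\ref{thm:hard} then follows from Lemma~\ref{lem:forbidden}.

Each vertex other than $r$ is a \emph{host} or a \emph{guest}. A host has one allowed edge to $r$, and a guest has none. Each literal occurrence is represented by a \emph{wire}, which is a long path of $w$-fold edges from a \emph{port} of a variable gadget to a port of a clause gadget. All degrees and cut sizes below refer to the finished multigraph, so they include $w$ edges for each wire attached to a port. Edges that are not declared allowed are forbidden.

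\myparagraph{Variable gadgets}
The gadget of a variable has three vertices. Two guests $a,c$ are the ports of the positive occurrences, and a host $b$ is the port of the negative occurrence. With $\beta=\lfloor h/2\rfloor$, start with the following edges.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
edge & $(r,b)$ & $(a,b)$ & $(b,c)$ & $(a,c)$\\ \hline
multiplicity & $1$ & $g-1-\beta$ & $\beta$ & $\beta$\\ \hline
\end{tabular}
\end{center}
All four multiplicities are positive, and one copy of each of these edges is allowed. Then add forbidden edges as follows:
\begin{itemize}
\item[(i)] if $h$ is even, one edge $(r,a)$;
\item[(ii)] if $h$ is odd and $K\ge3w+3$, one edge $(r,a)$ and one edge $(r,c)$;
\item[(iii)] if $h$ is odd and $K\le3w+2$, one more edge $(a,c)$.
\end{itemize}
In all cases $d(a)=d(b)=\mu$ and $d(c)=\lambda$.

\myparagraph{Clause gadgets}
Consider a clause with $j\in\{2,3\}$ literals. If $j=2$ or $K\le13$, its gadget is a single guest. This guest is the port of all $j$ wires and has $\mu-jw$ edges to $r$, so its degree is $\mu$. (The table of $\tau$ shows that $\mu\ge3w$ for $K\le13$.)

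Now let $j=3$ and $K\ge14$. Then $w\ge4$, and therefore $w+3\le h\le2w$. The gadget has two guests $p,q$ and two hosts $t,m$. Its ports are $p,q,t$, one for each literal, and its edges are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
edge & $(r,t)$ & $(r,m)$ & $(m,t)$ & $(m,p)$, $(m,q)$ & $(t,p)$, $(t,q)$\\ \hline
multiplicity & $1$ & $K-3w-1$ & $2w-h+1$ & $w+1$ & $h-w-1$\\ \hline
\end{tabular}
\end{center}
One copy of each of $(r,t)$, $(r,m)$, $(m,t)$, $(m,p)$, $(m,q)$ is allowed. The ports have degree $\lambda$, and $d(m)=\mu+2\le K$.

\myparagraph{Wires}
The wire of a literal occurrence is a path $v_0,v_1,\dots,v_L$, where $v_0$ is its variable port and $v_L$ is its clause port. The \emph{inner} vertices $v_1,\dots,v_{L-1}$ are new. We choose $L\in\{K+2,K+3\}$ so that hosts and guests can alternate along the whole path, and we label the inner vertices accordingly. Consecutive vertices are joined by $w$ parallel edges, one of which is allowed. A set $\{v_i,v_{i+1}\}$ is called a \emph{pair}.

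Each inner vertex $v$ is assigned a degree $d(v)\in\{\lambda,\mu\}$ and is joined to $r$ by $\rho(v)=d(v)-2w\ge1$ edges. One of these is allowed if $v$ is a host. For even $K$ we have $\lambda=\mu$, so there is no choice of degrees. For odd $K$, let the degrees alternate between $\lambda$ and $\mu$, starting from $d(v_0)$. If this would end with the wrong value at $v_L$, repeat the value $\lambda$ once, on two consecutive inner vertices. Since $\lambda+\mu-2w=K$, we obtain:
\begin{description}
\item[(W)] Every pair is light. All pairs of a wire have cut size exactly $K$, with at most one exception, and an exceptional pair consists of inner vertices.
\end{description}

This completes the construction, which takes polynomial time. Before proving $(\ast)$ we describe the light sets of $H$.

\begin{claim}\label{cl:gadget}
The vertex set $S$ of each gadget is light, and every $Y\subseteq S$ with $|Y|\ge2$ has $d(Y)>\mu$. In a four-vertex clause gadget, $\{m,p\}$ and $\{m,q\}$ are light, but $\{m,p,q\}$ is not.
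\end{claim}

\begin{proof}
For a variable gadget, $d(S)$ equals $3w+2$, $3w+3$ and $3w+1$ in cases (i), (ii) and (iii), respectively. Since $K=7$ falls under case (iii), we always have $d(S)\le K$. Next we compare $d(S)$ with $\mu=K-(h-w)$. If $K\in\{5,7\}$, then $d(S)=K$. If $K=3w+4$, then $w\ge2$, so $h-w\ge3$, while $d(S)\ge K-2$. In the remaining cases $h-w\ge2$ and $d(S)\ge K-1$. So $d(S)>\mu$.

For $v\in S$ we have
\[
d(S\setminus\{v\})=d(S)+d(v)-2e(\{v\},V\setminus S).
\]
Each of $a,b$ has degree $w+g\ge2w+2$ and at most $w+1$ edges leaving $S$. In cases (i) and (iii), $c$ has degree greater than $2w$ and $w$ edges leaving $S$. In case (ii) it has $w+1$ such edges, but then $K\notin\{5,7\}$, so $d(c)\ge2w+2$ by~\eqref{eq:params}. Thus $d(S\setminus\{v\})\ge d(S)>\mu$ for each $v\in S$.

A one-vertex gadget has degree $\mu<K$. For a four-vertex gadget, up to the symmetry between $p$ and $q$, the cut sizes are
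\begin{align*}
d(S)=d(\{m,p\})&=K, & d(\{m,p,q\})&=K+h-w-2,\\
d(\{m,t\})&=K+2(h-w), & d(\{m,t,p\})&=K+h-w,\\
d(\{t,p\})&=4w+2, & d(\{t,p,q\})&=K+\mu+2-2(K-3w-1),\\
d(\{p,q\})&=2\lambda .
\end{align*}
Since $w\ge4$, $h\ge w+3$ and $K\le3w+4$, all these values are at least $K$, and $d(\{m,p,q\})>K$.
\end{proof}

\begin{claim}\label{cl:light}
Let $X$ be a light set that avoids $r$ and induces a connected subgraph. Then $d(X)\ge\lambda$, and $X$ is a single vertex, a pair, or a subset of a gadget. Consequently, $H$ is $\lambda$-edge-connected.
\end{claim}

\begin{proof}
Each wire has more than $K$ inner vertices, all adjacent to $r$. So $X$ contains no entire wire, and hence it meets at most one gadget.

If $X$ meets no gadget, then it is a segment of inner vertices, and $d(X)=2w+\sum_{v\in X}\rho(v)\ge\lambda$. A segment with three or more vertices properly contains a pair of cut size $K$, by (W), so it is not light.

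Otherwise, let $Y$ be the intersection of $X$ with the gadget it meets. The set $X\setminus Y$ consists of wire segments attached to ports in $Y$. Therefore
\[
d(X)=d(Y)+\sum_{u\in X\setminus Y}\rho(u)\ \ge\ d(Y)\ \ge\ \lambda .
\]
If $X\ne Y$, then $X$ contains a port $v$ and an inner neighbor $u$ of $v$. By (W), $\rho(u)=K-d(v)$, so $d(Y)\le d(v)\le\mu$. Claim~\ref{cl:gadget} gives $Y=\{v\}$, and then the displayed equation forces $X=\{v,u\}$.

Finally, consider any cut, and let $X$ be a connected component of its side that avoids $r$. The cut has at least $d(X)$ edges, and $d(X)\ge\lambda$ whether or not $X$ is light.
\end{proof}

We now prove the two implications in $(\ast)$. Given a family of pairs, we say that an end of a wire is \emph{engaged} if the pair formed by this end and its neighbor on that wire is in the family.

\medskip
$(\Rightarrow)$ Fix a satisfying assignment. On the wire of a true literal, pair each guest $v_i$, $i\ge1$, with $v_{i-1}$. On the wire of a false literal, pair each guest $v_i$, $i\le L-1$, with $v_{i+1}$. We then treat the gadgets as follows.
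\begin{itemize}
\item If a variable is false, then all of $a,b,c$ are engaged. If it is true, then none is, and we form the star on $\{a,b,c\}$ with center $b$.
\item A one-vertex clause gadget is in one pair for each true literal of the clause. We keep exactly one of these pairs.
\item In a four-vertex clause gadget, each of $p,q$ is engaged if and only if its literal is true, and $t$ is engaged if and only if its literal is false. If exactly one of $p,q$ is not engaged, we join it to $m$. If neither is engaged, then the literal of $t$ is true, and we form the star on $\{m,p,q,t\}$ with center $m$.
\end{itemize}
All guests are now covered, and each remaining host forms a one-vertex star. We have partitioned $V\setminus\{r\}$ into stars of allowed edges centered at hosts. Their vertex sets are light, by (W) and Claim~\ref{cl:gadget}, and so are all single vertices other than $r$. Joining the centers to $r$ gives a valid spanning tree.

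\medskip
$(\Leftarrow)$ Let $T$ be a valid spanning tree. We call the vertex sets of the components of $T-r$ \emph{branches}. Each branch is light and connected, so Claim~\ref{cl:light} applies to it. Each branch also contains a host. In particular, the branch of an inner guest is a pair.

Consider the family of pairs that are branches. Call an end of a wire \emph{demanding} if it is an engaged guest, or a host that is not engaged.

\begin{claim}\label{cl:wire}
No wire has two demanding ends.
\end{claim}

\begin{proof}
Suppose that $v_0$ is demanding. Then the first inner guest is not paired with its predecessor, so it is paired with its successor. By induction, the same holds for every inner guest. If $v_L$ is a host, it is therefore engaged. If $v_L$ is a guest, then $v_{L-1}$ is paired with $v_{L-2}$, so $v_L$ is not engaged.
\end{proof}

\begin{claim}\label{cl:clause}
For each clause, at least one of its wires has a demanding end in the clause gadget.
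\end{claim}

\begin{proof}
The branch of a one-vertex gadget contains a host, so it is a pair. Suppose that no port of a four-vertex gadget is demanding. Then $t$ is engaged, while $p$ and $q$ are not. The branches of $p$ and $q$ are thus subsets of $\{m,p,q\}$, and each contains a host. So $\{m,p,q\}$ is a branch, contradicting Claim~\ref{cl:gadget}.
\end{proof}

\begin{claim}\label{cl:variable}
In a variable gadget, if $b$ is not demanding, then both $a$ and $c$ are demanding.
\end{claim}

\begin{proof}
The only host $b$ of the gadget is engaged, so no branch is a subset of the gadget. Hence the branches of $a$ and $c$ are pairs.
\end{proof}

Set a variable to true if and only if its port $b$ is demanding. By Claims~\ref{cl:wire} and~\ref{cl:clause}, each clause has a literal whose variable port is not demanding. If this port is $b$, then the literal is negative and the variable is false. Otherwise the literal is positive, and the variable is true by Claim~\ref{cl:variable}. So $\phi$ is satisfied. This proves $(\ast)$ and Theorem~\ref{thm:hard}.

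%=====================================================================
\section{$\NP$-completeness proof of $5$-\STC{} for apex graphs of radius $2$}\label{sec:radius}

To prove Theorem~\ref{thm:radius}, apply the above reduction with $K=5$ to a formula with a planar incidence graph. Here $\lambda=3$ and $w=\beta=g-1-\beta=1$. The variable gadgets fall under case (i), and all clause gadgets are single vertices. So $H-r$ is a simple graph, and all its edges are allowed. It arises from the incidence graph by expanding each variable vertex, which has degree $3$, into a triangle, and by subdividing edges. Hence it is planar.

Every forbidden edge is incident with $r$. In Lemma~\ref{lem:forbidden}, name its ends so that $v=r$, and let $G$ be the resulting simple $3$-edge-connected graph. Then $G-r$ consists of $H-r$ and four-vertex cliques, each attached by one edge, so it is planar. All vertices other than $r$ have degree at most $5$. The hosts and the new vertices are adjacent to $r$, and every guest is adjacent to a host. No vertex is adjacent to all others, so $G$ has radius $2$. This proves Theorem~\ref{thm:radius}.

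%=====================================================================
\section{An algorithm for $K$-\STC{} in graphs of edge connectivity above $\tau(K)$}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. Let $G$ have $n\ge2$ vertices and edge connectivity $\lambda>\tau(K)$. As before, put $h=\lfloor K/2\rfloor$ and $w=\lambda-h$. We use the assumption on $\lambda$ only through the following facts:
\begin{equation}\label{eq:range}
K\le3w+1,\qquad 3K<4\lambda,\qquad\text{and}\qquad h\ge w+2\ \text{ if } K=3w+1 .
\end{equation}
The first holds because $w\ge\lfloor(K+1)/3\rfloor\ge(K-1)/3$. It gives $\lambda\ge5(K-1)/6$, which implies the second for $K>10$. For $K\le10$ the second is read from the table of $\tau$. If $K=3w+1$, then $w\ge3$, since $w=2$ would mean $K=7$ and $\lambda=5=\tau(7)$. Hence $h=w+\lfloor(w+1)/2\rfloor\ge w+2$.

Nagamochi, Nishimura and Ibaraki~\cite{NNI} proved that there are $O(n^2)$ cuts of size less than $\frac43\lambda$, and that they can be listed in deterministic polynomial time. So we can list all light sets.

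We say that a set $A$ \emph{splits} a set $B$ if both $B\cap A$ and $B\setminus A$ are nonempty. The next lemma collects standard properties of near-minimum cuts (compare~\cite{BG}).

\begin{lemma}\label{lem:cuts}
Let $A,B,C$ be light sets that avoid a vertex $r$.
\begin{itemize}
\item[(a)] If $A$ splits $B$, then $B$ contains at least $w$ edges of $\partial A$.
\item[(b)] One of the sets $(A\cap B)\setminus C$, $(B\cap C)\setminus A$, $(A\cap C)\setminus B$ is empty.
\item[(c)] If $A,B,C$ pairwise intersect, then one of them is a subset of the union of the other two.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $2e(B\cap A,B\setminus A)=d(B\cap A)+d(B\setminus A)-d(B)\ge2\lambda-K$.

The three sets divide $V$ into eight cells. Call a cell even or odd according to the number of sets that contain it. An edge between different cells lies in at least one of the three cuts, and it lies in two of them if the cells have the same parity. So the sum of $d(X)$ over the four cells $X$ of either parity is at most $d(A)+d(B)+d(C)\le3K<4\lambda$. Hence some even cell and some odd cell are empty. The even cell outside $A\cup B\cup C$ contains $r$, which gives (b). If the sets pairwise intersect, then $A\cap B\cap C\ne\emptyset$ by (b). So one of the other three odd cells is empty, which gives (c).
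\end{proof}

\myparagraph{Algorithm outline}
For a vertex $r$, call $B\subseteq V\setminus\{r\}$ an \emph{$r$-tile} if $G[B]$ has a spanning tree, rooted at a neighbor of $r$, in which all descendant sets (including $B$) are light in $G$. A set is \emph{$r$-tileable} if it has an \emph{$r$-tiling}, that is, a partition into $r$-tiles. The empty set is $r$-tileable. Two facts follow directly from the definitions.
\begin{description}
\item[(T1)] For any $r$, $\stc(G)\le K$ if and only if $V\setminus\{r\}$ is $r$-tileable.
\item[(T2)] A set $B\not\ni r$ is an $r$-tile if and only if $B$ is light and $B\setminus\{v\}$ is $v$-tileable for some neighbor $v\in B$ of $r$.
\end{description}

A \emph{piece} is a set of the form $M\setminus(N_1\cup\dots\cup N_k)$, where $0\le k\le34$, the set $M$ is light, and each $N_i$ is light or a single vertex. There are polynomially many pieces. The algorithm fills a table that records, for each piece $U$ and vertex $r\notin U$, whether $U$ is $r$-tileable. Pieces are processed in order of increasing size.

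This table solves the problem. A leaf of a tree with congestion at most $K$ has degree at most $K$, so if $G$ has no such vertex, we report failure. If $d(r)\le K$, then $V\setminus\{r\}$ is a piece and (T1) applies. Each positive entry will be obtained from an explicit tiling, so the tree can be recovered as well.

From now on fix a nonempty piece $U$ and a vertex $r\notin U$, and omit the prefix ``$r$-''. By (T2), the earlier entries tell us which subsets of $U$ are tiles. If $U$ is itself a tile we are done, so assume that it is not. Let $\cF$ be the family of those proper subsets of $U$ that
\begin{itemize}
\item are tiles, or
\item are light and have at least two edges to $r$.
\end{itemize}
Let $\cM$ be the family of inclusion-maximal members of $\cF$. Every member of $\cF$ is light and has an edge to $r$. By Lemma~\ref{lem:cuts}(a) and $K\le3w+1$, it splits at most three pairwise disjoint members of $\cF$.

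Suppose first that $U=M\cup M'$ for some $M,M'\in\cM$. In any tiling of $U$, at most three tiles are split by $M$. So $U$ is tileable if and only if, for some union $R$ of at most three disjoint tiles in $U$, both $M\setminus R$ and $M'\setminus(M\cup R)$ are tileable. These are pieces smaller than $U$, so we can test this condition. We may therefore assume that
\begin{equation}\label{eq:notwo}
\text{$U$ is not the union of two members of $\cF$.}
\end{equation}

The rest of the computation has three phases. Phase~1 finds the members of $\cM$ at which this family can branch, called junctions. The other members form strips, which Phase~2 handles by dynamic programming. Phase~3 combines the results in an instance of 2-SAT.

%---------------------------------------------------------------------
\subsection{Phase 1: Junctions}

A \emph{junction} is a set $J\in\cM$ that splits three pairwise disjoint members of $\cF$. This is a special case of a comb in the sense of~\cite{BG}. All junctions can be found by exhaustive search.

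For a junction $J$, fix three such members $A_1,A_2,A_3$, and let $E_i$ be the set of edges of $\partial J$ contained in $A_i$. Since $|E_i|\ge w$ and $J$ has an edge to $r$, we must have $K=3w+1$ and $|E_i|=w$, and $\partial J$ consists of $E_1,E_2,E_3$ and exactly one edge to $r$. In particular, $J$ is a tile, by the definition of $\cF$. Also, by~\eqref{eq:range}, we have $h\ge w+2$ and $\lambda\ge2w+2$ whenever a junction exists.

\begin{lemma}\label{lem:junction}
Let $J$ be a junction.
\begin{itemize}
\item[(a)] If $J$ splits $N\in\cF$, then for some $i$, called the \emph{type} of $N$, the set $N$ contains all edges of $E_i$ and is disjoint from $A_j$ for both $j\ne i$.
\item[(b)] Two members of $\cF$ that are split by $J$ intersect if and only if they have the same type.
\item[(c)] $J$ is disjoint from every other junction.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the maximality of $J$, we have $J\not\subseteq N$. We first show that
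\begin{equation}\label{eq:absorb}
\text{if $N$ contains an edge of $E_i$ and meets $A_j\setminus J$, where $j\ne i$, then $A_j\subseteq N$.}
\end{equation}
Indeed, $(J\cap N)\setminus A_j$ and $(N\cap A_j)\setminus J$ are nonempty, so $J\cap A_j\subseteq N$ by Lemma~\ref{lem:cuts}(b). Hence $J\not\subseteq N\cup A_j$. Also $N\not\subseteq J\cup A_j$, because $N$ meets $A_i\setminus J$. Lemma~\ref{lem:cuts}(c) now gives $A_j\subseteq J\cup N$, and so $A_j\subseteq N$.

The set $N$ contains at least $w$ edges of $E_1\cup E_2\cup E_3$. Say that it contains an edge of $E_1$. Suppose that $N$ meets $A_2\setminus J$. Applying~\eqref{eq:absorb} twice, we get $A_2\subseteq N$ and then $A_1\subseteq N$. So at most $w+1$ edges of $\partial J$ have an end in $J\setminus N$. As $d(J\setminus N)\ge\lambda$, this gives
\[
e(J\cap N,J\setminus N)\ \ge\ \lambda-w-1\ \ge\ w+1 .
\]
The edges of $E_1\cup E_2$ also leave $J\cap N$, so $d(J\cap N)\ge3w+1=K$. By submodularity, $J\cup N$ is light. It has at least two edges to $r$, since it includes $A_1$ and $A_2$, and it differs from $U$ by~\eqref{eq:notwo}. Thus $J\cup N\in\cF$, contradicting the maximality of $J$.

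So $N$ is disjoint from $A_2\setminus J$, and similarly from $A_3\setminus J$. It therefore contains no edge of $E_2\cup E_3$, and must contain all edges of $E_1$.

Suppose now that $N$ meets $A_2\cap J$. As $N\not\subseteq J\cup A_2$ and $A_2\not\subseteq J\cup N$, Lemma~\ref{lem:cuts}(c) gives $J\subseteq N\cup A_2$. Then $N$ meets $A_3\cap J$, and in the same way $J\subseteq N\cup A_3$. Since $A_2\cap A_3=\emptyset$, we get $J\subseteq N$, a contradiction. Hence $N$ is disjoint from $A_2$ and, by symmetry, from $A_3$.

(b) Two sets of type $i$ share the ends of the edges in $E_i$. Let $N$ and $N'$ have types $1$ and $2$, say. Among the three sets $N,N',J$, only $N$ meets $A_1\setminus J$, only $N'$ meets $A_2\setminus J$, and only $J$ meets $A_3$. By Lemma~\ref{lem:cuts}(c), $N\cap N'=\emptyset$.

(c) If another junction $J'$ meets $J$, then each of them splits the other. By (a), $J\cap J'$ has exactly $w$ edges to $J'\setminus J$ and exactly $w$ edges to $J\setminus J'$. Any other edge leaving $J\cap J'$ belongs to $\partial J$ and has exactly one end in $J'$. By (a) it is not in $E_1\cup E_2\cup E_3$, so it is the edge from $J$ to $r$. Thus $d(J\cap J')\le2w+1<\lambda$, a contradiction.
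\end{proof}

Because a junction has only one edge to $r$, there is never a reason to use a smaller tile inside it. This is the property that fails for the four-vertex clause gadget of Section~\ref{sec:hard}, which has two hosts.

\begin{lemma}\label{lem:normal}
If $U$ is tileable, then it has a tiling in which no tile is a proper subset of a junction.
\end{lemma}

\begin{proof}
Choose a tiling in which as many tiles as possible are junctions. Suppose that one of its tiles $B$ is a proper subset of a junction $J$. Then $B$ contains the only neighbor of $r$ in $J$.

Let $N$ be a tile of this tiling that is split by $J$, say of type $i$. We claim that $N\setminus J$ is a tile. Take a rooted tree on $N$ as in the definition of a tile, and let $Z_v$ be the descendant set of $v$. The root is a neighbor of $r$ outside $B$, so it is outside $J$. The only edges of $\partial J$ contained in $N$ are the $w$ edges of $E_i$. Hence, by Lemma~\ref{lem:cuts}(a), every $Z_v$ that is split by $J$ contains all of $E_i$.

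If $v\in J$ and the parent of $v$ is outside $J$, then the tree edge between them belongs to $E_i$ and is not contained in $Z_v$. So $Z_v$ is not split by $J$, that is, $Z_v\subseteq J$. Deleting the vertices of $J$ therefore leaves a tree on $N\setminus J$ with the same root and with descendant sets $Z_v\setminus J$. Each of these sets either equals $Z_v$ or satisfies
\[
d(Z_v\setminus J)=d(Z_v)-d(Z_v\cap J)+2w\ \le\ K-\lambda+2w\ \le\ K .
\]
This proves the claim.

Now replace each tile $N$ split by $J$ with $N\setminus J$, and replace the tiles inside $J$ with the single tile $J$. By Lemma~\ref{lem:junction}(c), tiles that are junctions are not affected. The new tiling has one more junction, a contradiction.
\end{proof}

%---------------------------------------------------------------------
\subsection{Phase 2: Strips}

We view subfamilies of $\cM$ as graphs in which two sets are adjacent if they intersect. A \emph{strip} is a connected component of the graph formed by the members of $\cM$ that are not junctions. Different strips have disjoint unions. Two distinct intersecting members of $\cM$ split each other, so the definition of a junction and Lemma~\ref{lem:cuts}(c) give the following.
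\begin{description}
\item[(S1)] No member of a strip meets three pairwise disjoint members of $\cM$.
\item[(S2)] Among three pairwise intersecting members of $\cM$, one is covered by the other two.
\end{description}

\begin{lemma}\label{lem:two}
The union of a strip meets at most two junctions.
\end{lemma}

\begin{proof}
Suppose that it meets three junctions $J_1,J_2,J_3$. Let $\cC$ be a minimal connected subfamily of the strip whose union meets all three, and let $\Gamma$ be the graph on $\cC\cup\{J_1,J_2,J_3\}$. By minimality, each $C\in\cC$ is either the only member of $\cC$ that meets some $J_k$, or a cut vertex of $\cC$.

We claim that $\Gamma$ has no triangle. Suppose that it has one. Junctions are disjoint, so the triangle includes at most one junction. If it includes one, then the other two sets have the same type, and by Lemma~\ref{lem:junction}(a) they do not cover the junction. Next, let $C$ be any member of $\cC$ in the triangle, and name the other two sets $C'$ and $D$ so that $C'\in\cC$. We find a neighbor of $C$ that is disjoint from $C'\cup D$.
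\begin{itemize}
\item Suppose that $C$ is the only member of $\cC$ that meets $J_k$. Then $J_k$ is disjoint from $C'$, so $J_k\ne D$. It follows that $J_k$ is also disjoint from $D$, whether $D$ is a junction or a member of $\cC$.
\item Suppose that $C$ is a cut vertex of $\cC$. Let $C''$ be a neighbor of $C$ in a component of $\cC\setminus\{C\}$ that does not include $C'$. Then $C''$ is disjoint from $C'$, and also from $D$ if $D\in\cC$. If $D$ were a junction meeting $C''$, then by Lemma~\ref{lem:junction}(b) the sets $C'',C,C'$ would have the same type, and $C''$ would meet $C'$.
\end{itemize}
So no set of the triangle is covered by the other two. This contradicts (S2) and proves the claim.

By the claim and (S1), each member of $\cC$ has degree at most $2$ in $\Gamma$. But $\cC$ is connected and has at least three edges to the junctions, so these degrees sum to at least $2(|\cC|-1)+3$, a contradiction.
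\end{proof}

Next we show that a strip can be swept with a frontier of bounded size. Properties (S1) and (S2) imply that its graph has no induced claw or net. Such graphs are known to have a linear or circular structure~\cite{BD}. We give a direct proof of the statement that we need.

\begin{lemma}\label{lem:order}
For a strip $\cS$, one can compute in polynomial time a sequence $M_1,\dots,M_\ell$ of its members, with union $\bigcup\cS$, that has the following property. If $M\in\cS$ is not a subset of $P_j=M_1\cup\dots\cup M_j$, then $M$ is disjoint from all $M_i$ with $i\le j-10$.
\end{lemma}

\begin{proof}
Fix $C_0\in\cS$, and let the layer $\cL_k$ consist of the members of $\cS$ at distance $k$ from $C_0$ in the graph $\cS$. We claim that no layer has three pairwise disjoint members. This is trivial for $k=0$ and follows from (S1) for $k=1$. Let $k\ge2$ be the smallest index for which $\cL_k$ has pairwise disjoint members $D_1,D_2,D_3$.

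For each $i$, choose $B_i\in\cL_{k-1}$ that meets $D_i$. The set $B_i$ also meets a member of $\cL_{k-2}$, and that member is disjoint from $D_1\cup D_2\cup D_3$. By (S1), $B_i$ is therefore disjoint from $D_j$ for $j\ne i$. In particular, $B_1,B_2,B_3$ are distinct. By the choice of $k$, two of them intersect, say $B_1$ and $B_2$.

Let $C\in\cL_{k-2}$ meet $B_1$. As $B_1$ meets $D_1$, $B_2$ and $C$, property (S1) shows that $C$ meets $B_2$. Among $B_1,B_2,C$, only $B_1$ meets $D_1$ and only $B_2$ meets $D_2$. So (S2) gives $C\subseteq B_1\cup B_2$. If $k\ge3$, this is impossible, since $C$ meets a member of $\cL_{k-3}$, while $B_1$ and $B_2$ do not. Thus $k=2$ and $C=C_0$. Now $B_3$ meets $C$, so it meets $B_1$ or $B_2$, and by symmetry we may assume that it meets $B_1$. As $B_1$ meets $D_1$, $B_2$ and $B_3$, property (S1) shows that $B_2$ meets $B_3$. But then $B_1,B_2,B_3$ violate (S2). This proves the claim.

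From each layer choose a minimal subfamily with the same union. By (S2), it has no three pairwise intersecting members, and by the claim it has no three pairwise disjoint members. Since the Ramsey number $R(3,3)$ is $6$, it has at most five members. List the chosen sets layer by layer.

Suppose that $M_j\in\cL_k$. Then $P_j$ covers all earlier layers. So a set $M\not\subseteq P_j$ lies in a layer of index at least $k$, whereas each $M_i$ with $i\le j-10$ lies in a layer of index at most $k-2$. Such sets are disjoint.
\end{proof}

An \emph{$\cS$-tiling} is a tiling in which each tile is a subset of some member of $\cS$.

\begin{lemma}\label{lem:dp}
Let $\cS$ be a strip, and let $X$ be obtained from $\bigcup\cS$ by removing the vertices of at most two junctions. Given the table entries for the pieces smaller than $U$, we can decide in polynomial time whether $X$ has an $\cS$-tiling.
\end{lemma}

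\begin{proof}
Use the sequence from Lemma~\ref{lem:order}, with $P_0=\emptyset$. A \emph{$j$-state} is a set $X\setminus(P_j\cup R)$, where $R$ is a union of at most $20$ tiles in $U$. There are polynomially many states, and the only $\ell$-state is $\emptyset$. We allow a transition from a $(j-1)$-state $Y$ to a $j$-state $Y'$ if there is a set $R'\subseteq Y$ such that
\begin{itemize}
\item $R'$ has an $\cS$-tiling with at most two tiles,
\item $Y'=Y\setminus(M_j\cup R')$, and
\item $(Y\cap M_j)\setminus R'$ is tileable.
\end{itemize}
We show that $X$ has an $\cS$-tiling if and only if the $\ell$-state can be reached from the $0$-state $X$.

Each transition provides an $\cS$-tiling of $Y\setminus Y'$, which gives one implication. Conversely, take an $\cS$-tiling of $X$, and let $Y_j$ be the union of its tiles that are disjoint from $P_j$. A tile that is split by $P_j$ lies in a member of $\cS$ that is not a subset of $P_j$. By Lemma~\ref{lem:order}, it is split by some $M_i$ with $j-9\le i\le j$. Each $M_i$ splits at most two tiles of the tiling, as it is not a junction. So $P_j$ splits at most $20$ of them, and $Y_j$ is a $j$-state. To get a transition from $Y_{j-1}$ to $Y_j$, let $R'$ be the union of the tiles in $Y_{j-1}$ that are split by $M_j$.

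It remains to test the third condition of a transition. If $M_j\subseteq P_{j-1}$, then $(Y\cap M_j)\setminus R'$ is empty. Otherwise, by Lemma~\ref{lem:order}, $M_j$ meets at most ten of $M_1,\dots,M_{j-1}$. Then $(Y\cap M_j)\setminus R'$ is obtained from $M_j$ by removing at most two junctions, ten sets $M_i$ and $22$ tiles. It is thus a piece smaller than $U$, and its entry is in the table.
\end{proof}

%---------------------------------------------------------------------
\subsection{Phase 3: Choosing the junctions}

Introduce one boolean variable for each junction, indicating whether it is \emph{selected}. We impose two kinds of constraints.
\begin{description}
\item[(C1)] Each vertex of $U$ that is in no member of a strip belongs to a selected junction.
\item[(C2)] For each strip $\cS$, the set obtained from $\bigcup\cS$ by removing the selected junctions has an $\cS$-tiling.
\end{description}

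\begin{lemma}\label{lem:sat}
The constraints can be satisfied if and only if $U$ is tileable.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ The selected junctions are disjoint tiles, and different strips have disjoint unions. So the selected junctions and the tiles given by (C2) are pairwise disjoint. By (C1), they cover $U$.

$(\Leftarrow)$ Take a tiling from Lemma~\ref{lem:normal}, and select the junctions that occur in it as tiles. Every other tile is a subset of a member of $\cM$ that is not a junction, that is, of a member of a strip. This gives (C1). Since different strips have disjoint unions, it also gives (C2).
\end{proof}

Junctions are disjoint, so each constraint in (C1) involves at most one variable. By Lemma~\ref{lem:two}, each constraint in (C2) involves at most two variables, and by Lemma~\ref{lem:dp} its truth table can be computed in polynomial time. The constraints therefore form an instance of 2-SAT, which can be solved in linear time~\cite{APT}. By Lemma~\ref{lem:sat}, this determines the entry for $U$ and $r$.

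The number of table entries and the time spent on each are bounded by polynomials whose degrees do not depend on $K$. This completes the proof of Theorem~\ref{thm:alg}.

%=====================================================================
\begin{thebibliography}{99}

\bibitem{APT}
B.~Aspvall, M.~F. Plass and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified boolean formulas.
\emph{Information Processing Letters}, 8:121--123, 1979.

\bibitem{ACDKLSZ}
S.~Atalig, M.~Chrobak, C.~D\"urr, P.~Kolman, H.~Luu, J.~Sgall and G.~Zhu.
Two complexity results on spanning-tree congestion problems.
arXiv:2601.10881, 2026.

\bibitem{ACKT}
S.~Atalig, M.~Chrobak, P.~Kolman and H.~R. Tiwary.
Sublinear approximations for spanning tree congestion.
arXiv:2611.06209, 2026.

\bibitem{Ben}
A.~A. Bencz\'ur.
A representation of cuts within $6/5$ times the edge connectivity with applications.
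In \emph{Proc.\ FOCS}, pages 92--102, 1995.

\bibitem{BG}
A.~A. Bencz\'ur and M.~X. Goemans.
Deformable polygon representation and near-mincuts.
In \emph{Building Bridges}, Bolyai Society Mathematical Studies 19, Springer, 2008.

\bibitem{BFGOL}
H.~L. Bodlaender, F.~V. Fomin, P.~A. Golovach, Y.~Otachi and E.~J. van Leeuwen.
Parameterized complexity of the spanning tree congestion problem.
\emph{Algorithmica}, 64:85--111, 2012.

\bibitem{BD}
A.~Brandst\"adt and F.~F. Dragan.
On linear and circular structure of (claw, net)-free graphs.
\emph{Discrete Applied Mathematics}, 129:285--303, 2003.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM Journal on Computing}, 23:864--894, 1994.

\bibitem{HH}
D.~E. Hershkowitz and R.~Z. Huang.
Flows in high degree places: sublinear spanning tree congestion.
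arXiv:2611.12827, 2026.

\bibitem{Lam}
M.~Lampis, V.~Mitsou, E.~Nemery, Y.~Otachi, M.~Vasilakis and D.~Vaz.
Parameterized spanning tree congestion.
arXiv:2410.08314, 2024.

\bibitem{LC}
H.~Luu and M.~Chrobak.
Better hardness results for the minimum spanning tree congestion problem.
arXiv:2209.08219, 2022.

\bibitem{NNI}
H.~Nagamochi, K.~Nishimura and T.~Ibaraki.
Computing all small cuts in an undirected network.
\emph{SIAM Journal on Discrete Mathematics}, 10:469--481, 1997.

\bibitem{Ost}
M.~I. Ostrovskii.
Minimal congestion trees.
\emph{Discrete Mathematics}, 285:219--226, 2004.

\bibitem{Ota}
Y.~Otachi.
Spanning tree congestion of proper interval graphs.
arXiv:2602.13756, 2026.

\bibitem{OBL}
Y.~Otachi, H.~L. Bodlaender and E.~J. van Leeuwen.
Complexity results for the spanning tree congestion problem.
In \emph{Proc.\ WG}, pages 3--14, 2010.

\end{thebibliography}

\end{document}
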